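\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Sublinear equations with Sobolev coefficients]{Strong unique continuation for sublinear parabolic equations with critical Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for sublinear equations modeled on $u_t-\dv(A\nabla u)=|u|^{p-2}u$, $1<p<2$, when the derivatives of $A$ merely lie in scale invariant Lebesgue spaces. For instance, $\nabla A\in L^{n+2}$ and $\partial_tA\in L^n$ is enough. In the elliptic case the condition becomes $A\in W^{1,n}$, which allows discontinuous coefficients, and we show that it cannot be weakened to $W^{1,k}$ for any $k<n$. The proof rests on a nonlinear Sobolev inequality and on a Harnack inequality for small sign changing solutions.
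\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to show that unique continuation for sublinear parabolic and elliptic equations requires neither Lipschitz nor even continuous leading coefficients. An elliptic equation has the strong unique continuation property if no nontrivial solution vanishes to infinite order at a point. A parabolic equation has the space like version of this property if the same is true of every nontrivial time slice of a solution.

For linear elliptic equations the property holds when the principal part is Lipschitz \cite{AKS,GL}. In dimension $n\ge3$ it fails for H\"older coefficients of any order less than one \cite{Pl,Mi,Ma}. Jeznach \cite{Je} recently went below the Lipschitz class, to moduli of continuity of Osgood type and, for scalar coefficients, to certain H\"older classes. For linear parabolic equations, space like strong unique continuation was proved by Escauriaza and Fern\'andez \cite{EF}. Koch and Tataru \cite{KT} extended it to coefficients that are Lipschitz in space and about $1/3$ H\"older in time.

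Sublinear equations such as $-\Delta u=|u|^{p-2}u$, $1<p<2$, are not covered by the linear theory, because the potential $|u|^{p-2}$ is too singular on the zero set. Soave and Weth \cite{SW} proved weak unique continuation for them, and R\"uland \cite{Ru} proved the strong property for Lipschitz coefficients. Vanishing orders and nodal sets were studied in \cite{ST,STo}. Banerjee and Manna \cite{BM} obtained the space like property for parabolic equations, and Arya and Banerjee \cite{AB} proved backward uniqueness for global solutions under a growth condition. These works adapt linear Carleman estimates or monotonicity formulas, and they inherit Lipschitz type assumptions on the principal part. It is asked in \cite{BM} whether those assumptions can be relaxed. We shall see that the sublinear term itself makes a large relaxation possible.

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected, and write $X=(x,t)$. We consider bounded weak solutions, with $\nabla u\in L^2_{loc}$ up to the final time, of
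\begin{equation}\label{eq}
u_t-\dv(A(X)\nabla u)=f(X,u)+b\cdot\nabla u+Vu\quad\text{in }\Omega\times(0,T].
\end{equation}
This is the equation of \cite{BM}, with time reversed and a drift added. Here $b$ and $V$ are bounded, $A$ is symmetric, and $f$ is measurable in $X$ and continuous in $s$. With $F(X,s)=\int_0^sf(X,s')\,ds'$, we assume that for some $\lambda>0$ and $1<p\le q<2$, and for $|s|\le\sup|u|$,
\begin{equation}\label{str}
\lambda I\le A\le\lambda^{-1}I,\qquad \lambda|s|^p\le F(X,s)\le\lambda^{-1}|s|^p,\qquad 0\le sf(X,s)\le qF(X,s).
\end{equation}
The typical example is $f=\sum_ic_i(X)|s|^{q_i-2}s$, with $1<q_i<2$ and $c_i$ bounded between positive constants. Our regularity assumption, in which derivatives are weak derivatives, is the following.

\smallskip
\noindent\textbf{(R)} For every $\delta>0$ there are nonnegative functions $G(x,t)$ and $\mu(t)$, with $\sup_t\|G(\cdot,t)\|_{L^n}\le\delta$ and $\mu\in L^2(0,T)$, such that
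\begin{equation}\label{coef}
|\nabla A|+|s|^{-p}|\nabla_xF(\cdot,s)|\le G+\mu,\qquad |\partial_tA|+|s|^{-p}|\partial_tF(\cdot,s)|\le\mu(G+\mu).
\end{equation}

This covers the scale invariant classes of Ladyzhenskaya--Prodi--Serrin type. Namely, (R) holds if the two left hand sides in \eqref{coef} are bounded by finite sums of functions $g$ belonging, respectively, to
\[
L^l_tL^r_x\ \ \Big(\frac2l+\frac nr=1,\ n<r\le\infty\Big)\ \text{ or }\ C([0,T];L^n),\qquad\text{and}\qquad L^l_tL^r_x\ \ \Big(\frac2l+\frac nr=2,\ n\le r\le\infty\Big).
\]
To see this, take $\mu=K\|g(t)\|_{L^r}^{l/2}$ with $K$ large, or $\mu=K$ for the class $C([0,T];L^n)$. Then put $G=g\mathbf 1_{\{g>\mu\}}$ in the first case and $G=\mu^{-1}g\mathbf 1_{\{g>\mu^2\}}$ in the second. In particular we allow $A\in W^{1,n+2}$ in space-time, $A=A(x)\in W^{1,n}$, and $A=A(t)\in W^{1,1}$. We also allow the bounds $|\nabla A|\le C|x|^{\epsilon-1}$, $|\partial_tA|\le C|t-t_0|^{\epsilon/2-1}$ assumed in \cite{BM}.

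A constant is called universal if it depends only on $n,\lambda,p,q$. Our main result is the following.

\begin{thrm}\label{main}
There is a universal $N_0$ with the following property. Let $u$ solve \eqref{eq} under the assumptions \eqref{str} and \textup{(R)}, and let $(x_0,t_0)\in\Omega\times(0,T]$. If
\[
u(x,t_0)=O(|x-x_0|^{N_0})\quad\text{as }x\to x_0,
\]
then $u\equiv0$ in $\Omega\times(0,t_0]$.
\end{thrm}

No boundary condition is imposed. For the heat equation the conclusion for $t<t_0$ would be false \cite{Jo}. Nothing can be said for $t>t_0$, as the solution $((2-p)(t-t_0))_+^{1/(2-p)}$ of the model equation shows.

\begin{cor}\label{cor}
\textup{(i)} Under \eqref{str} and \textup{(R)}, if $u(\cdot,t_0)\not\equiv0$, then the zero set of $u$ in $\Omega\times(t_0,T)$ has measure zero.

\textup{(ii)} Let $A\in W^{1,n}_{loc}(\Omega)$ be symmetric, bounded and uniformly elliptic. A nontrivial weak solution of $-\dv(A\nabla u)=|u|^{p-2}u$ vanishes to order at most $N_0$ at every point, and its zero set has measure zero.
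\end{cor}

The space $W^{1,n}$ is the exact threshold in the Sobolev scale.

\begin{thrm}\label{sharp}
Let $n\ge2$ and $1<p<2$. In some ball centered at the origin there are a scalar coefficient $\frac12\le a\le2$ and a nontrivial bounded weak solution of $-\dv(a\nabla u)=|u|^{p-2}u$ that vanishes to infinite order at $0$. The coefficient satisfies $|\nabla a|\le C|x|^{-1}\log(1/|x|)$. It belongs to $W^{1,k}$ for all $k<n$ and to $C^\alpha$ for all $\alpha<1$.
\end{thrm}

The mechanism behind Theorem \ref{main} is nonlinear. Where a solution has small amplitude $U$, it oscillates on the short scale $U^{(2-p)/2}$. On larger scales $A\nabla u\cdot\nabla u$ and $uf$ have nearly the same average. Since $q<2$, the stress-energy tensor is then positive definite on average. The energy density therefore behaves like a positive solution of the adjoint of a nondivergence equation with drift of size $|\nabla A|$, and the natural class for such a drift is $L^n$. The gain of integrability for positive objects of this kind goes back to Fabes and Stroock \cite{FS} and, for divergence free tensors, to Serre \cite{Se}. Our tensor is not pointwise positive, and the scale on which it must be averaged varies from point to point. The outcome is the following pair of estimates.

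\begin{thrm}\label{sob}
There are universal $\delta_1,C>0$ with the following property. Let $A(x)$ and $f(x,s)$ satisfy \eqref{str} in $B_2$, with $|\nabla A|+|s|^{-p}|\nabla_xF|\le G$ and $\|G\|_{L^n(B_2)}\le\delta_1$. Then every $v\in H^1(B_2)\cap L^\infty(B_2)$ satisfies
\[
\big\||\nabla v|^2+|v|^p\big\|_{L^{\frac n{n-1}}(B_{1/2})}\le C\int_{B_2}\Big(|\nabla v|^2+|v|^p+|\dv(A\nabla v)+f(x,v)|^2\Big)dx.
\]
\end{thrm}

The point is that the right hand side does not control $\dv(A\nabla v)$ and $f(x,v)$ separately. When $v$ is small and oscillates, both can be far larger than their sum.

\begin{thrm}\label{har}
There are universal $\delta_0,\ve_0,C>0$ with the following property. Let $u$ solve \eqref{eq} in $B_2\times(-4,0]$, where \eqref{str} and \eqref{coef} hold and
\[
\sup_t\|G(\cdot,t)\|_{L^n}+\|\mu\|_{L^2}+\|b\|_{L^\infty}+\|V\|_{L^\infty}\le\delta_0.
\]
If $|u|\le\ve_0$, then
\[
\iint_{\{|x|^2<-t<1\}}\big(|\nabla u|^2+|u|^p\big)\,dX\le C\int_{B_{1/16}}|u(x,0)|^p\,dx.
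\]
\end{thrm}

We close with the limits of these results. The works \cite{Ru,BM} allow different powers in the upper and lower bounds for $F$, whereas \eqref{str} uses the same power in both. Theorem \ref{sharp} proves sharpness only for time independent coefficients. Finally, (R) neither contains nor is contained in the class of \cite{KT}. Thus we do not decide whether H\"older continuity in time suffices, which is the specific relaxation suggested in \cite{BM}.

Section \ref{s2} contains the notation, the linear results that we quote, and the basic identities. All the results above are proved in Section \ref{s3}.

\section{Notations and Preliminaries}\label{s2}

The letters $c,C$ denote positive universal constants, and $C_\theta$ may also depend on $\theta$. We write $k'$ for the conjugate exponent of $k$, and $k^*=nk/(n-k)$. Put
\[
\gamma=\frac2{2-p},\qquad\sigma=p\gamma=2\gamma-2,
\]
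\[
e=|\nabla u|^2+|u|^p,\quad E=F(X,u)-\tfrac12A\nabla u\cdot\nabla u,\quad h=b\cdot\nabla u+Vu,\quad H=\dv(A\nabla u)+f(X,u).
\]
For solutions $H=u_t-h$. We use $e,E,H$ in the same way for a function $v$ of $x$ alone. Set $\beta=\frac14+\frac1{2q}$, so that $\frac12<\beta<\frac1q$. By \eqref{str},
\begin{equation}\label{pos}
c\,e\le E+\beta(A\nabla u\cdot\nabla u-uf)\le C\,e.
\end{equation}

We translate time so that the final time is $0$. By restricting $u$, any time may be taken as the final one. For $Y=(y,t_Y)$ with $t_Y\le0$ let
\[
Q_r(Y)=\{(x,t):|x-y|<r,\ |t-t_Y|<r^2,\ t\le0\}.
\]
Cutoff functions for $Q_r(Y)$ need not vanish on $\{t=0\}$. A cylinder $Q_r(Y)$ with closure in the domain is called \emph{$\delta$-small} if \eqref{coef} holds on it with
\[
\sup_t\|G(\cdot,t)\|_{L^n}\le\delta,\qquad\|\mu\|_{L^2}\le\delta,\qquad r|b|+r^2|V|\le\delta.
\]
By (R), for every $\delta>0$ all sufficiently small cylinders near a given point are $\delta$-small. The scaling $u\mapsto r^{-\gamma}u(rx,r^2t)$, $G\mapsto rG(rx,r^2t)$, $\mu\mapsto r\mu(r^2t)$ preserves \eqref{str}, \eqref{coef} and $\delta$-smallness. Solutions are locally H\"older continuous up to the final time, with a universal exponent, by the De Giorgi--Nash--Moser theorem \cite{Li}.

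We need two results from regularity theory. The first is Escauriaza's $W^{2,m}$ estimate below the exponent $n$ \cite{E} (see also \cite{Wi}), together with the Evans--Krylov theorem \cite{CC}.

\begin{lemma}\label{pucci}
Let $0<c_0<1$ and $\mathcal M(P)=\inf\{\tr(BP):c_0I\le B\le c_0^{-1}I\}$. There are $m\in(n/2,n)$ and $C$, depending only on $n$ and $c_0$, such that for every $g\in C_0^\infty(B_1)$ there is $w\in C^2(B_2)$ with
\[
\mathcal M(D^2w)=g,\qquad\|w\|_{W^{2,m}(B_1)}\le C\|g\|_{L^m}.
\]
\end{lemma}

A universal $c_0$ is specified in \eqref{B} below, and $m$ always denotes the corresponding exponent. Since $n/2<m<n$, we have $m'>n'$ and $H^1\subset L^{2m'}$ on balls.

\begin{lemma}\label{lin}
Define $k$ by $k^*=2m'$, so that $\frac{2n}{n+1}<k<2$. If $\|\nabla A\|_{L^n(B_1)}$ is universally small, $v\in H^1(B_1)$ and $\dv(A\nabla v)=\phi\in L^2(B_1)$, then
\[
\|\nabla v\|_{L^{2m'}(B_{1/2})}+\|D^2v\|_{L^k(B_{1/2})}\le C\big(\|\nabla v\|_{L^2(B_1)}+\|\phi\|_{L^2(B_1)}\big).
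\]
\end{lemma}

\begin{proof}
By the Poincar\'e inequality $A$ has small BMO seminorm. Hence, for $j=k$ and $j=k^*$, solutions of $\dv(A\nabla z)=\dv\Psi$ satisfy the interior estimate $\|\nabla z\|_{L^j}\le C(\|z\|_{L^j}+\|\Psi\|_{L^j})$, see \cite{BW}. Apply it first with $j=k^*$ to $v$ minus its mean, writing $\phi=\dv\Psi$ with $\Psi\in H^1$. Then apply it with $j=k$ to the difference quotients of $v$, using $\||\nabla A||\nabla v|\|_{L^k}\le\|\nabla A\|_{L^n}\|\nabla v\|_{L^{k^*}}$.
\end{proof}

Fix a time at which $\nabla u$ and $H$ are locally square integrable. By Lemma \ref{lin}, the stress-energy tensor $\Theta_{ij}=(A\nabla u)_i\partial_ju+E\delta_{ij}$ belongs to $W^{1,1}_{loc}$, and $\partial_i\Theta_{ij}=H\partial_ju+O((G+\mu)e)$. Here and below, the chain rule for $F(X,u)$ is justified by mollifying $F$ in $X$. Thus, for bounded $\xi,\chi\in W^{1,n}_0$ on a ball compactly contained in the domain,
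\begin{align}
\int\Theta_{ij}\partial_i\xi_j&=-\int H\,\xi\cdot\nabla u+O\Big(\int(G+\mu)|\xi|e\Big),\label{rel}\\
\int\chi(A\nabla u\cdot\nabla u-uf)&=-\int\chi uH-\int uA\nabla u\cdot\nabla\chi.\label{l2}
\end{align}

\begin{lemma}\label{reg}
On a $\delta$-small cylinder, with $\delta$ universally small, a solution locally satisfies $u_t\in L^2$ and $\nabla u\in L^\infty_tL^2_x\cap L^4_tL^{2n'}_x$, up to the final time. In the sense of distributions,
\begin{equation}\label{dE}
\partial_tE=u_tH-\dv(u_tA\nabla u)+O(\mu(G+\mu)e).
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the product of $u$ and a cutoff function. Then $z_t-\dv(A\nabla z)\in L^2$. Interpolating between $A$ and $I$ away from the support of $z$ only adds a constant to $\mu$, so we may assume that $A$ is defined for all $x\in\R^n$. Lemma \ref{lin}, applied on a cover by balls of radius $R\le c/(1+\mu(t))$, gives
\begin{equation}\label{gn}
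\|\nabla z\|_{L^{2n'}}^2\le C\big(R^{-1}\|\nabla z\|_{L^2}^2+R\|\dv(A\nabla z)\|_{L^2}^2\big).
\end{equation}
Therefore $\int|\partial_tA||\nabla z|^2dx\le C(1+\mu)^2\|\nabla z\|_{L^2}^2+C\delta\|\dv(A\nabla z)\|_{L^2}^2$. If $A$ is smooth, testing with $z_t$ and using Gronwall's inequality bounds $z_t$ in $L^2$ and $\nabla z$ in $L^\infty_tL^2_x$. The hypotheses on $A$ are stable under mollification, with $\mu^2$ replaced by its mollification. So these bounds hold in general, by uniqueness for the linear Cauchy problem. The choice $R^{-1}=C(1+\mu+\|\dv(A\nabla z)\|_{L^2})$ in \eqref{gn} gives the $L^4_tL^{2n'}_x$ bound.

Let $J=A\nabla u$. Denote a time shift by the superscript $\epsilon$, and the corresponding difference quotient by $\partial^\epsilon$. Then
\[
\partial^\epsilon(J\cdot\nabla u)=\dv\big((J^\epsilon+J)\partial^\epsilon u\big)-\partial^\epsilon u\,\dv(J^\epsilon+J)+(\partial^\epsilon A)\nabla u^\epsilon\cdot\nabla u.
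\]
Since $\mu G\in L^2_tL^n_x$ and $\mu^2\in L^1_t$, the bounds just proved allow us to let $\epsilon\to0$. This gives \eqref{dE}.
\end{proof}

It is convenient to collect all error terms at scale $r$ in
\[
\cR_r=(r^{-1}+\mu)(G+\mu)(e+r^{-2}u^2)+|h|\big(|h|+|u_t|+r^{-1}|\nabla u|+r^{-2}|u|\big).
\]
Let $\vf\ge0$ be Lipschitz and vanish near the parabolic boundary. By \eqref{dE}, for any $r>0$,
\begin{equation}\label{en}
\iint\big(\vf u_t^2+u_tA\nabla u\cdot\nabla\vf+E\vf_t\big)\le C\int_{t=0}\vf|u|^p+C\iint\vf\,\cR_r.
\end{equation}
For almost every choice of the final time, \eqref{en} holds with $\frac12\int_{t=0}\vf A\nabla u\cdot\nabla u$ added to the left. Without this term it holds for every final time, by the continuity of $u$. If $\vf\in C^2$, we add \eqref{rel} with $\xi=A\nabla\vf$. Writing $L\vf=\vf_t+\tr(AD^2\vf)$, we obtain
\begin{multline}\label{car}
\iint\Big(\vf u_t^2+2u_tA\nabla u\cdot\nabla\vf+D^2\vf(A\nabla u,A\nabla u)+E\,L\vf\Big)\\
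\le C\int_{t=0}\vf|u|^p+C\iint(\vf+r|\nabla\vf|)\cR_r.
\end{multline}
Here $r$ may be a positive function of $X$. Where $\vf>0$, the first three terms on the left add up to
\begin{equation}\label{sq}
\vf(u_t+A\nabla u\cdot\nabla\log\vf)^2+\vf\,D^2\log\vf(A\nabla u,A\nabla u).
\end{equation}

\section{Proof of the main results}\label{s3}

\subsection*{Proof of Theorem \ref{sob}}

In $B_1$ let $d=1-|x|$ and $\zeta=d^4$. Let $0<\theta\le1/100$, and let $\ell$ be a $\theta$-Lipschitz function with $0<\ell\le\theta d/2$. For $\phi\ge0$ and $\frac18\le a\le16$ put
\[
\av\phi_a(x)=\fint_{B_{a\ell(x)}(x)}\phi,\qquad\av\phi=\av\phi_1.
\]
On these balls $\ell$, $d$ and $\zeta$ are comparable to their values at the center. By Fubini's theorem,
\begin{equation}\label{fub}
\int\psi\av\phi_a\le C\int\phi\av\psi_{2a},\qquad\tfrac18\le a\le8.
\end{equation}
It follows that $\|\av\phi_a\|_k\le C\|\phi\|_k$ for $a\le8$ and $k\ge1$, and that $\int\phi\le C\int\av\phi_a$ for $a\ge\frac14$. Also $\av\phi_4\le C\av{\av\phi_{1/4}}_8$, so the norms $\|\av\phi_a\|_k$ with $\frac14\le a\le4$ are comparable. Here $\|\cdot\|_k$ is the norm of $L^k(B_1)$, and the constants do not depend on $\theta$.

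We first construct the scale on which $v$ is to be averaged.

\begin{lemma}\label{scale}
For $0\not\equiv v\in H^1(B_1)$ one can choose $\ell$ as above, with $\inf\ell/d>0$, so that
\begin{align}
\av{v^2\ell^{-2}}&\le\theta^2\av e+C_\theta d^{-2}\av{v^2},\label{sa}\\
\|\zeta\ell^\sigma\|_k&\le C_\theta\|\av{\zeta e}\|_k\quad\text{for }k=1\text{ and }k=m'.\label{sb}
\end{align}
\end{lemma}

\begin{proof}
Let $\ve>0$ be small, depending on $\theta$. Call a ball $B_r(y)$ \emph{heavy} if $r\le\theta d(y)/2$ and $\fint_{B_r(y)}e\ge(\ve r)^\sigma$. Let $\ell_*^\sigma=\min(1,\int\zeta e)$ and
\[
\ell(x)=\max\Big\{\ell_*\theta d(x)/2,\ \sup_{B_r(y)\text{ heavy}}\big(r-\theta|x-y|\big)\Big\}.
\]
This function is $\theta$-Lipschitz and at most $\theta d/2$.

If $\ell(x)=\theta d(x)/2$, then \eqref{sa} is trivial at $x$. Otherwise the balls centered at $x$ with radius slightly larger than $\ell(x)$ are not heavy, so $\av e\le(\ve\ell)^\sigma$ at $x$. For every $\tau>0$, interpolation on the ball and the identity $\sigma(2/p-1)=2$ give
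\[
\av{v^2}\le\tau\ell^2\av{|\nabla v|^2}+C_\tau\av{|v|^p}^{2/p}\le(\tau+C_\tau\ve^2)\ell^2\av e.
\]
Choosing first $\tau$ and then $\ve$ proves \eqref{sa}.

On the set where $\ell=\ell_*\theta d/2$ we have $\zeta\ell^\sigma\le\int\zeta e\le C\|\av{\zeta e}\|_k$. To each remaining point $x$ assign a heavy ball $B_r(y)$ with $r-\theta|x-y|\ge\ell(x)/2$. Then $\ell(x)\le2r$ and $|x-y|\le r/\theta$. On $B_r(y)$ we have $r/2\le\ell\le4r$, and hence
\begin{equation}\label{wit}
\av{\zeta e}_4\ge c\,\zeta(y)(\ve r)^\sigma\quad\text{on }B_r(y).
\end{equation}
By Vitali's lemma, select disjoint balls $B_{r_j}(y_j)$ among these, so that each assigned ball $B_r(y)$ meets one with $r_j\ge r/2$. The corresponding point $x$ satisfies $|x-y_j|\le5r_j/\theta$, $d(x)\le4d(y_j)$ and $\ell(x)\le4r_j$. The integral of $(\zeta\ell^\sigma)^k$ over the remaining points is therefore at most $C_\theta\sum_jr_j^n(\zeta(y_j)r_j^\sigma)^k$. By \eqref{wit} this is at most $C_\theta\|\av{\zeta e}_4\|_k^k$.
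\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
We prove the inequality with the larger exponent $m'$ in place of $n'$.

\emph{Step 1: The estimate on one ball.} We have $f^2\le C(1+|v|^p)$ and $\|v\|_{2m'}^p\le C(\|\nabla v\|_2+\|v\|_p)^p\le C(1+\|e\|_1)$. So Lemma \ref{lin} gives the case $r=1$ of
\begin{equation}\label{loc}
\Big(\fint_{B_{r/2}(x)}e^{m'}\Big)^{1/m'}\le C\Big(\fint_{B_r(x)}e+r^\sigma+r^2\fint_{B_r(x)}H^2\Big),
\end{equation}
and the general case follows by scaling. This proves the theorem when $\|e\|_1\ge1$. From now on $0<\|e\|_1\le1$. With $D=\|e\|_1+\|H\|_2^2$, we then have $\|v\|_{2m'}^2\le CD$.

\emph{Step 2: Reduction to averages.} Take $\ell$ from Lemma \ref{scale}, with $\theta$ to be fixed, and put
\[
\tilde e=e+v^2\ell^{-2},\qquad\cN=\|\zeta\tilde e\|_{m'},\qquad\cN_0=\|\av{\zeta e}\|_{m'}.
\]
Both norms are finite, by \eqref{loc} and because $\inf\ell/d>0$. From \eqref{sa},
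\begin{equation}\label{v2}
\|\av{\zeta v^2\ell^{-2}}\|_{m'}\le C\theta^2\cN_0+C_\theta D,\qquad\|d^2\tilde e\|_1\le C_\theta D.
\end{equation}
By \eqref{loc} and Sobolev's inequality on $B_{\ell(x)}(x)$,
\[
\av{\tilde e^{m'}}_{1/2}^{1/m'}\le C\big(\av{\tilde e}+\ell^\sigma+\ell^2\av{H^2}\big).
\]
Since $\av{H^2}\le C\ell^{-n}\|H\|_2^2$ and $2m'\ge n(m'-1)$, we have $\|\ell^2\av{H^2}\|_{m'}\le C\|H\|_2^2$. Multiply the last display by $\zeta$ and take $L^{m'}$ norms. Using \eqref{sb} and \eqref{v2} we get
\begin{equation}\label{red}
\cN\le C_\theta(\cN_0+D).
\end{equation}

\emph{Step 3: Duality.} By \eqref{pos}, the symmetric matrix
\begin{equation}\label{B}
\mathbb B=A\nabla v\otimes A\nabla v+\big(E+\beta(A\nabla v\cdot\nabla v-vf)\big)A\quad\text{satisfies}\quad c_0eI\le\mathbb B\le c_0^{-1}eI
\end{equation}
for a universal $c_0$. Let $0\le g\in C_0^\infty(B_1)$ with $\|g\|_m\le1$, and let $w$ be given by Lemma \ref{pucci}. Fix a mollifier $\varrho\ge0$ that is supported in $B_1$ and positive on $\overline B_{1/2}$. Set
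\[
S\phi(x)=\int\phi(x+\ell(x)y)\varrho(y)\,dy,\qquad W=S(\nabla w),\qquad P=S(D^2w),
\]
and let $w_1=\av{|\nabla w|}$ and $w_2=\av{|D^2w|}$. Then $\|w_1\|_{m^*}+\|w_2\|_m\le C$. Differentiating $W$ under the integral sign, and placing derivatives on the kernel in the case of $P$, we find
\[
|W|+\ell|P|\le Cw_1,\qquad|DW-P|\le C\theta w_2,\qquad|\nabla P|\le C\ell^{-1}w_2.
\]
Apply \eqref{rel} with $\xi=\zeta AW$, and add $\beta$ times \eqref{l2} with $\chi=\zeta\tr(AP)$. The principal terms add up to $\int\zeta\tr(\mathbb BP)$. The other terms are bounded using the last display, and we obtain
\begin{equation}\label{dual}
\int\zeta\tr(\mathbb BP)\le C\int\zeta\Big(\theta e+\frac{|v||\nabla v|}\ell\Big)w_2+C\int\Big(\zeta|H|\tilde e^{1/2}+(|\nabla\zeta|+\zeta G)\tilde e\Big)w_1.
\end{equation}

As $\mathcal M$ is concave, $\tr(\mathbb BP)\ge e\,\mathcal M(P)\ge e\,Sg\ge c\,e\av g_{1/2}$. By \eqref{fub}, the left hand side of \eqref{dual} is at least $c\int g\av{\zeta e}_{1/4}$.

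In the first integral on the right we use $|v||\nabla v|/\ell\le\theta e+\theta^{-1}v^2\ell^{-2}$. By \eqref{fub} and \eqref{v2}, this integral is at most $C\theta\cN_0+C_\theta D$. The second integrand is at most
\[
C\big(|H|+d\,\tilde e^{1/2}\big)(\zeta\tilde e)^{1/2}w_1+G\zeta\tilde e\,w_1.
\]
We have $\frac12+\frac1{2m'}+\frac1{m^*}\le1$ and $\frac1n+\frac1{m'}+\frac1{m^*}=1$. So H\"older's inequality and \eqref{v2} bound the second integral by $C_\theta D^{1/2}\cN^{1/2}+C\delta_1\cN$. Taking the supremum over $g$,
\[
\cN_0\le C\theta\cN_0+C_\theta\big(D+D^{1/2}\cN^{1/2}\big)+C\delta_1\cN.
\]
Fix $\theta$ so that $C\theta\le\frac12$, combine with \eqref{red}, and then fix $\delta_1$ small. We obtain $\cN\le CD$, which proves the theorem.
\end{proof}

\subsection*{Proof of Theorem \ref{har}}

We first turn Theorem \ref{sob} into a Caccioppoli type estimate. For $Q=Q_r(Y)$ let
\[
\cS(Q)=\operatorname*{ess\,sup}_t\int_{Q\cap\{t\}}e\,dx+\iint_Qu_t^2,\qquad\cD(Q)=\iint_Q\big(r^{-2}e+r^{-4}u^2\big)+\int_{Q\cap\{t=0\}}|u|^p.
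\]
The last term is absent if $Q$ does not reach the final time. The two quantities scale in the same way.

\begin{prop}\label{cacc}
If $Q_r=Q_r(Y)$ is $\delta$-small and $\delta$ is universally small, then
\begin{equation}\label{c1}
\cS(Q_{r/4})+\delta^{-1}\iint_{Q_{r/4}}\cR_r\le C\,\cD(Q_r).
\end{equation}
Moreover, for $r=1$ we have $\|e+u^2\|_{L^{1+1/n}(Q_{1/4})}\le C\,\cD(Q_1)$.
\end{prop}

\begin{proof}
Let $r=1$ and $y=0$, and write $\cS=\cS(Q_1)$ and $\cD=\cD(Q_1)$. Both are finite by Lemma \ref{reg}.

\emph{Step 1: The error terms.} Integration in time gives
\begin{equation}\label{u2}
\sup_t\int_{B_1}u^2\le C\big(\cD+(\cD\cS)^{1/2}\big).
\end{equation}
At almost every time, $G+\mu$ has $L^n$ norm at most $\delta_1$ on balls of radius $c/(1+\mu)$. Apply the scaled Theorem \ref{sob} on such balls and sum. Together with Sobolev's inequality for $u^2$, this gives
\begin{equation}\label{fix}
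\|e+u^2\|_{L^{n'}(B_{3/4})}\le C\Big((1+\mu)\int_{B_1}(e+u^2)+\frac1{1+\mu}\int_{B_1}H^2\Big).
\end{equation}
Multiply by $(1+\mu)\|G\|_{L^n}$ and integrate in $t$. Using also $\int(1+\mu)\mu\,dt\le C\delta$ and $|h|\le\delta(|\nabla u|+|u|)$, we obtain
\begin{equation}\label{err}
\iint_{Q_{3/4}}\cR_1\le C\delta(\cS+\cD).
\end{equation}
Put $\cD'=\cD+\delta\cS$. Taking for $\vf$ in \eqref{en} the square of a cutoff function, we get
\begin{equation}\label{ut}
\iint_{Q_{1/2}}(u_t^2+H^2)\le C\cD'.
\end{equation}

\emph{Step 2: Time slices.} Fix a typical $t_0<0$ with $|t_0-t_Y|<1/64$, and suppose that $v=u(\cdot,t_0)\not\equiv0$ in $B_1$. Take $\ell$ from Lemma \ref{scale}, with a new parameter $\theta$. We compare $v$ with the values of $u$ in the curved layer
\[
\Lambda=\{|x|<\tfrac12,\ t_0-\ell(x)^2<t<t_0\}.
\]
Let $\eta$ be a cutoff function for $Q_{1/2}$ which, for $|t-t_Y|\le\frac18$, is independent of $t$ and equals $1$ on $B_{1/4}$. Let $\Phi$ be smooth and nondecreasing, with $\Phi=0$ on $(-\infty,-1]$ and $\Phi=1$ on $[0,\infty)$. Put
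\[
\vf=\eta^2\Phi\Big(\frac{t-t_0}{\ell^2}\Big),\qquad\chi=\eta^2\ell^{-2}\Phi'\Big(\frac{t-t_0}{\ell^2}\Big).
\]
Then $\chi$ vanishes outside $\Lambda$, and $\int\chi\,dt=1$ on $B_{1/4}$. Since $(\Phi'')^2\le C\Phi'$,
\[
|\vf_t-\chi|\le C,\qquad|\nabla\vf|\le C+C\chi^{1/2},\qquad\chi\le C\ell^{-2},\qquad|\nabla\chi|\le C\chi^{1/2}\ell^{-2}.
\]
Add $\beta$ times the time integral of \eqref{l2} to \eqref{en}. By \eqref{pos}, \eqref{err}, \eqref{ut} and Young's inequality,
\[
\iint\chi e\le C\cD'+C\iint_\Lambda\ell^{-4}u^2.
\]
Let $\omega(x)=\int_{t_0-\ell^2}^{t_0}u_t^2\,dt$. Then $|u-v|^2\le\ell^2\omega$ on $\Lambda$, and $\int_{B_{1/2}}\omega\le C\cD'$. Hence, by \eqref{sa},
\[
\iint_\Lambda\ell^{-4}u^2\le2\int_{B_{1/2}}(v^2\ell^{-2}+\omega)\le C\theta^2\cS+C_\theta\int_{B_1}v^2+C\cD'.
\]
By \eqref{sb} we have $\int_{B_{1/2}}\ell^\sigma\le C_\theta\cS$. Since $\sigma(1-p/2)=p$, H\"older's inequality gives
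\[
\int_{B_{1/4}}|v|^p\le2\iint\chi|u|^p+2\int_{B_{1/2}}\ell^p\omega^{p/2}\le2\iint\chi e+C_\theta\cS^{1-p/2}(\cD')^{p/2}.
\]
Finally, \eqref{en} with final time $t_0$ gives $\int_{B_{1/8}}|\nabla v|^2\le C\int_{B_{1/4}}|v|^p+C\cD'$.

Combine these bounds with \eqref{u2} and \eqref{ut}. Given $\ve>0$, choose first $\theta$ and then $\delta$ small. We arrive at
\begin{equation}\label{pre}
\cS(Q_{1/8})\le\ve\,\cS(Q_1)+C_\ve\cD(Q_1).
\end{equation}

\emph{Step 3: Absorption.} We use the covering argument of \cite{Si}. Let $\Sigma$ be the supremum of $r^4\cS(Q_{r/2}(Y'))$ over all $Q_r(Y')\subset Q_1$. Cover $Q_{r/2}(Y')$ by a universal number of cylinders $Q_{r/32}(Y_i)$ centered in it, and apply \eqref{pre} on each $Q_{r/4}(Y_i)$. Since $r^4\cD(Q_{r/4}(Y_i))\le C\cD$, we get $\Sigma\le C\ve\Sigma+C_\ve\cD$. Thus $\cS(Q_{1/2})\le C\cD$.

Now \eqref{err}, applied on $Q_{1/2}$, gives \eqref{c1}. The last assertion follows from \eqref{u2} and \eqref{fix} on $Q_{1/2}$ and the inequality $\int\phi^{1+1/n}dx\le\|\phi\|_{L^{n'}}\|\phi\|_{L^1}^{1/n}$.
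\end{proof}

\begin{proof}[Proof of Theorem \ref{har}]
Let $I_0=\int_{B_{1/16}}|u(x,0)|^pdx$. We may assume $\ve_0\le1$. Then $u$ has a universal $C^\alpha$ bound in $B_{3/2}\times(-2,0]$, for a universal $\alpha$. Put $\nu=p+(n+2)/\alpha$.

\emph{Step 1: A barrier.} We use a barrier of the kind familiar from Krylov--Safonov theory. Let $a=1/512$. For $s\in[a,2a]$ put
\[
\psi_1=s-t-|x|^2,\qquad\psi_2=1+s+t,\qquad\Omega_s=\{\psi_1>0,\ \psi_2>0,\ t\le0\}.
\]
The top of $\Omega_s$ lies in $B_{1/16}$. On $\Omega_s$ let $\rho=\min(\psi_1,\sqrt{\psi_2})$ and $\vf=\exp(\kappa t)\psi_1^N\psi_2^N$, and extend $\vf$ by zero. Then
\[
\frac{L\vf}\vf=\kappa+\frac N{\psi_2}-\frac{N(1+2\tr A)}{\psi_1}+\frac{4N(N-1)Ax\cdot x}{\psi_1^2},\qquad|D^2\log\vf|\le CN\Big(\frac1{\psi_1}+\frac{|x|^2}{\psi_1^2}\Big).
\]
Where $\psi_1\le a/2$ we have $|x|^2\ge a/2$, so the term of order $N^2$ dominates. Given any universal $C_*$, we may therefore fix first $N$ and then $\kappa$ large so that
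\begin{equation}\label{bar}
\chi:=L\vf\ge C_*\vf|D^2\log\vf|+\vf\rho^{-2},\qquad 2+(2-p)(N-4)/2\ge2\nu.
\end{equation}
With these choices,
\[
\vf\le C\rho^N,\qquad|\nabla\vf|\le C\vf\rho^{-1},\qquad\chi\le C\vf\rho^{-2},\qquad|\nabla\chi|\le C\vf\rho^{-2}(\rho^{-1}+G+\mu).
\]

\emph{Step 2: A weighted inequality.} Let $\mathcal A_s=\iint\vf\rho^{-2}e$ and $\mathcal B_s=\iint\vf\rho^{-4}u^2$. Add $\beta$ times the time integral of \eqref{l2} to \eqref{car}, taking $r=\rho$. By \eqref{pos}, \eqref{sq} and \eqref{bar} with $C_*$ large,
\[
\mathcal A_s\le CI_0+C\iint\vf\big(\cR_\rho+\rho^{-2}|u||u_t|+\rho^{-3}|u||\nabla u|\big).
\]
Take a Whitney family of cylinders $Q_{c\rho(X_i)}(X_i)\subset\Omega_s$ with bounded overlap, such that the concentric cylinders with a quarter of the radius cover $\Omega_s$. On each of them $\vf$ and $\rho$ are comparable to constants. Summing \eqref{c1} over the family gives
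\[
\iint\vf\big(u_t^2+\delta_0^{-1}\cR_\rho\big)\le C(\mathcal A_s+\mathcal B_s+I_0).
\]
For $\delta_0$ small, the last two displays and the Cauchy--Schwarz inequality give $\mathcal A_s\le C_1(I_0+\mathcal B_s)$ with $C_1$ universal.

Let $U_s=\sup_{\Omega_s}|u|$. Where $\rho^2\ge2C_1U_s^{2-p}$ we have $C_1\rho^{-4}u^2\le\frac12\rho^{-2}|u|^p$. Elsewhere $\vf\rho^{-4}u^2\le C\rho^{N-4}U_s^2\le CU_s^{2\nu}$, by \eqref{bar}. Hence
\begin{equation}\label{key}
\mathcal A_s\le C(I_0+U_s^{2\nu}).
\end{equation}

\emph{Step 3: Iteration.} Let $a\le s'<s\le2a$ and $X\in\Omega_{s'}$. On the backward cylinder at $X$ of radius $c(s-s')|u(X)|^{1/\alpha}$ we have $|u|\ge|u(X)|/2$ and $\psi_1,\psi_2\ge(s-s')/2$. Therefore
\[
\mathcal A_s\ge c(s-s')^{2N+n+2}U_{s'}^\nu.
\]
Put $s_j=a(1+2^{-j})$ and $y_j=U_{s_j}^\nu$. Then \eqref{key} yields
\[
y_{j+1}\le C^{j+1}(I_0+y_j^2),\qquad y_0\le\ve_0^\nu.
\]
There are two cases. If $I_0\le y_j^2$ for every $j$, then $y_j\to0$, provided $\ve_0$ is small. In this case $u\equiv0$ in $\Omega_a$, which contains $\{|x|^2<-t<1\}$, and there is nothing to prove. Otherwise $y_j^2<I_0$ for some $j$, and \eqref{key} gives $\mathcal A_{s_j}\le CI_0$. On $\{|x|^2<-t<1\}$ we have $\psi_1,\psi_2\ge a$, and hence $\vf\rho^{-2}\ge c$. The theorem follows.
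\end{proof}

\subsection*{Proof of Theorem \ref{main}}

To apply the scaled Theorem \ref{har} we need $|u|\le\ve_0r^\gamma$ on a cylinder of size $r$. The next lemma provides this. The Gaussian computation in its proof is a version of the Weiss type monotonicity formulas of \cite{ST,AB}, whose linear ancestor is in \cite{Po}. We use it only for a limit equation with constant coefficients.

\begin{lemma}\label{blow}
Let $Y=(y,t_Y)$ and $M(r)=\sup_{Q_r(Y)}|u|$. Assume one of the following.
\begin{enumerate}
\item[(i)] $t_Y=0$ and $u(x,0)=o(|x-y|^\gamma)$ as $x\to y$.
\item[(ii)] $t_Y<0$, and $u$ vanishes in an open space-time ellipsoid whose boundary passes through $Y$ with a normal that is not parallel to the $t$ axis.
\end{enumerate}
Then $M(r)=o(r^\gamma)$ as $r\to0$.
\end{lemma}

\begin{proof}
Suppose that $M(\tilde r_k)\ge c_1\tilde r_k^\gamma$ for some $c_1>0$ and some $\tilde r_k\to0$. In this proof constants may depend on $c_1$. Fix a small $r_0$, and let $r_k$ maximize $M(r)r^{-\gamma-1}$ on $[\tilde r_k,r_0]$. Then
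\[
r_k\to0,\qquad M_k:=M(r_k)r_k^{-\gamma}\ge c_1,\qquad M(Rr_k)\le R^{\gamma+1}M(r_k)\quad\text{for }1\le R\le r_0/r_k.
\]
Let $u_k=r_k^{-\gamma}u(y+r_kx,t_Y+r_k^2t)$ and $v_k=u_k/M_k$. In case (ii), take $t=1$ as the final time and translate it to $0$. In both cases, with cylinders centered at the origin, $\sup_{Q_2}|v_k|\ge1$. For each fixed $R\ge1$ and all large $k$, we have $\sup_{Q_R}|v_k|\le CR^{\gamma+1}$, and by (R) the cylinder $Q_R$ is $\delta_k$-small with $\delta_k\to0$.

Let $A_k,f_k,F_k$ be the rescaled coefficients, and put $\hat f_k=f_k(X,u_k)/M_k$ and $\hat F_k=F_k(X,u_k)/M_k^2$. Since $M_k\ge c_1$,
\[
|\hat f_k|\le C|v_k|^{p-1},\qquad\hat F_k\le C|v_k|^p,\qquad0\le v_k\hat f_k\le q\hat F_k.
\]
The usual energy estimate and Proposition \ref{cacc}, divided by $M_k^2$, show that
\[
\limsup_{k\to\infty}\iint_{Q_R}\big(|\nabla v_k|^2+|\partial_tv_k|^2\big)\le CR^C,\qquad M_k^{-2}\iint_{Q_R}\cR_1[u_k]\to0.
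\]

Pass to a subsequence. Then $v_k\to v\not\equiv0$ locally uniformly, $\partial_tv_k\rightharpoonup v_t$ in $L^2_{loc}$, and $\hat f_k\rightharpoonup\bar f$, $\hat F_k\rightharpoonup\bar F$ weakly-$*$ in $L^\infty_{loc}$. The derivatives of $A_k$ tend to zero in $L^1_{loc}$, so $A_k$ converges almost everywhere to a constant matrix. Testing the equation with $v_k-v$ times a cutoff shows that $\nabla v_k\to\nabla v$ strongly in $L^2_{loc}$.

In case (i) we have $v(\cdot,0)\equiv0$, and in case (ii) $v(\cdot,0)$ vanishes on a half space. After an affine change of $x$ we may thus assume that
\[
v_t=\Delta v+\bar f\ \text{ in }\R^n\times(-\infty,0],\qquad0\le v\bar f\le q\bar F,\qquad v(\cdot,0)=0\text{ near }x=0.
\]
By lower semicontinuity, \eqref{car} holds for $v$ with $A=I$, with $E=\bar F-\frac12|\nabla v|^2$, and without the error term.

Let $a>0$, $\tau=a-t$, $\Gamma=\tau^{-n/2}\exp(-|x|^2/4\tau)$ and $\chi=\tau^{-\kappa}\Gamma$. All quantities grow polynomially, so for large $\kappa$ we may take $\vf=\tau\chi$ in \eqref{car}. Here $L\vf=(\kappa-1)\chi$ and $D^2\log\vf=-I/2\tau$. With $Zv=v_t-x\cdot\nabla v/2\tau$ we get
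\[
\iint\chi\Big(\tau(Zv)^2-\frac\kappa2|\nabla v|^2+(\kappa-1)\bar F\Big)\le Ca\int_{t=0}\chi|v|^p.
\]
Integration by parts gives
\[
\iint\chi\big(|\nabla v|^2-v\bar f\big)=-\iint\chi vZv,\qquad\iint\chi vZv=\frac12\int_{t=0}\chi v^2-\frac\kappa2\iint\frac\chi\tau v^2.
\]
Inserting these and completing the square,
\[
\iint\chi\Big(\tau\Big(Zv+\frac{\kappa v}{2\tau}\Big)^2+(\kappa-1)\bar F-\frac\kappa2v\bar f\Big)\le C\int_{t=0}\chi\big(a|v|^p+\kappa v^2\big).
\]
For $\kappa(1-q/2)\ge1$ we have $(\kappa-1)\bar F\ge\frac\kappa2v\bar f$. The right hand side tends to $0$ as $a\to0$, because $v(\cdot,0)$ vanishes near the origin. By Fatou's lemma,
\[
2|t|v_t-x\cdot\nabla v+\kappa v=0\quad\text{for every large }\kappa.
\]
Using two values of $\kappa$ we find $v\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $N_0>\gamma$, translate $(x_0,t_0)$ to the origin, and regard $0$ as the final time. The scaled form of Theorem \ref{har} reads
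\begin{equation}\label{hs}
\iint_{\{|x-x_1|^2<t_1-t<r^2\}}e\le Cr^2\int_{B_{r/16}(x_1)}|u(x,t_1)|^p\,dx.
\end{equation}
By Lemma \ref{blow}, if $Y$ is as in (i) or (ii) and $r$ is small, then \eqref{hs} holds for every vertex $(x_1,t_1)\in Q_r(Y)$.

\emph{Step 1: $u$ vanishes on an open set.} Let
\[
K_r=B_{r/8}\times(-r^2/4,-r^2/8),\qquad k(r)=\iint_{K_r}e.
\]
For $-r^2/16<t_1\le0$, the paraboloid in \eqref{hs} with vertex $(0,t_1)$ contains $K_r$. Averaging \eqref{hs} over $t_1\in(-r^2/16,-r^2/32)$ gives $k(r)\le C_2k(r/2)$ for all small $r$, with $C_2$ universal. Taking $t_1=0$ instead gives $k(r)=O(r^{n+2+pN_0})$. Choose $N_0$ so that $2^{n+2+pN_0}>C_2$. Then $k(r)\le C_2^jk(2^{-j}r)\to0$ as $j\to\infty$. Thus $u\equiv0$ on $K_r$ for all small $r$.

\emph{Step 2: The zero set spreads horizontally.} We use ellipsoids, as in the classical proof of the strong maximum principle. Let $\mathcal Z$ be the interior of the zero set of $u$ in $\{t<0\}$, and let $(x',t')\in\mathcal Z$. Choose $\epsilon>0$ with $\{x'\}\times[t'-\epsilon,t'+\epsilon]\subset\mathcal Z$, and put
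\[
\mathcal E_R=\{R^{-2}|x-x'|^2+\epsilon^{-2}(t-t')^2<1\}.
\]
For small $R$ we have $\overline{\mathcal E_R}\subset\mathcal Z$. Suppose that this fails for a first value $R<\operatorname{dist}(x',\partial\Omega)$. Then $\mathcal E_R\subset\mathcal Z$, and there is $Y\in\partial\mathcal E_R\setminus\mathcal Z$ with $y\ne x'$. This point satisfies (ii) of Lemma \ref{blow}. Take
\[
x_1=y+\frac r8\,\frac{x'-y}{|x'-y|},\qquad t_1=t_Y+\frac{r^2}4.
\]
For small $r$ we have $B_{r/16}(x_1)\times\{t_1\}\subset\mathcal E_R$. So \eqref{hs} shows that $u$ vanishes on the open paraboloid with vertex $(x_1,t_1)$. That paraboloid contains $Y$, a contradiction.

Hence $B_R(x')\times\{t'\}\subset\mathcal Z$ for every $R<\operatorname{dist}(x',\partial\Omega)$. As $\Omega$ is connected, $\Omega\times\{t'\}\subset\mathcal Z$.

\emph{Step 3: Conclusion.} Return to the original coordinates. By Steps 1 and 2 and continuity, $u\equiv0$ on $\Omega\times[t_0-\epsilon,t_0]$ for some $\epsilon>0$. Let $t_*$ be the infimum of the times $t$ such that $u\equiv0$ on $\Omega\times[t,t_0]$. If $t_*>0$, then $u(\cdot,t_*)\equiv0$, and the same argument at $(x_0,t_*)$ contradicts the definition of $t_*$. Hence $t_*=0$.
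\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the idea of \cite{dFG}. Suppose that $Y\in\Omega\times(t_0,T)$ is a density point of $\{u=0\}$ with respect to parabolic cylinders. For small $r$ the cylinder $Q_r=Q_r(Y)$ does not reach the final time. Since $e+u^2$ vanishes almost everywhere on the zero set, the last assertion of Proposition \ref{cacc} and H\"older's inequality give
\[
\cD(Q_{r/4})\le C\Big(\frac{|Q_r\cap\{u\ne0\}|}{|Q_r|}\Big)^{\frac1{n+1}}\cD(Q_r).
\]
The factor on the right tends to zero, so $\cD(Q_r)=O(r^N)$ for every $N$. As $u$ is H\"older continuous, it vanishes to infinite order at $Y$. Theorem \ref{main} then gives $u(\cdot,t_0)\equiv0$, which proves (i).

In (ii), weak solutions are locally bounded. It suffices to apply Theorem \ref{main} and (i) to $u$, viewed as a stationary solution on relatively compact subdomains.
\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}

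\begin{proof}
Let $\phi(\vartheta)$ be a periodic solution of $\phi''+|\phi|^{p-2}\phi=0$ with $\frac12\phi'^2+\frac1p|\phi|^p=1$. Let $\omega(r)=r^{-1}\log(1/r)$. Starting from $\vartheta(r_0)=0$ and a small $\ell(r_0)>0$, solve
\[
\sigma\frac{d\ell}{dr}=\ell\phi'^2\Big(\omega|\phi|^p-\frac{n-1}r\Big),\qquad\ell\frac{d\vartheta}{dr}=1+\ell\phi\phi'\Big(\frac\omega2\phi'^2+\frac{n-1}{pr}\Big),
\]
where $\phi$ and $\phi'$ are evaluated at $\vartheta(r)$. The first equation bounds $d\log\ell/dr$ locally, so the solution exists on $(0,r_0]$ with $\ell>0$. Define
\[
u=\ell^\gamma\phi,\qquad w=\ell^{\gamma-1}\phi',\qquad\frac1a=1+\omega\ell\phi\phi'.
\]
Using $\gamma/\sigma=1/p$ and $(\gamma-1)/\sigma=1/2$, direct differentiation gives
\[
\frac{du}{dr}=\frac wa,\qquad\frac{dw}{dr}=-|u|^{p-2}u-\frac{n-1}rw.
\]
This is the radial form of $-\dv(a\nabla u)=|u|^{p-2}u$.

Let $\bar g>0$ be the mean of $|\phi|^p\phi'^2$, and let $\Xi$ be a periodic primitive of $|\phi|^p\phi'^2-\bar g$. Then
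\[
\frac d{dr}\big(\sigma\log\ell-\omega\ell\,\Xi(\vartheta)\big)=\bar g\,\omega+O(r^{-1})+O(\omega^2\ell).
\]
Fix $r_0$ and $\epsilon$ small. As long as $\omega\ell\le\epsilon$ on $[r,r_0]$, the right hand side is at least $\bar g\omega/2$ there, and so
\[
\ell(r)\le C\ell(r_0)\exp\big(-c(\log^2r-\log^2r_0)\big).
\]
If $\ell(r_0)$ is small enough, this bound implies $\omega\ell\le\epsilon/2$. By continuity it holds on all of $(0,r_0]$.

Thus $\frac12\le a\le2$, and $u$, $\nabla u$ and $a-1$ vanish to infinite order at the origin. In particular $u$ is a weak solution in $B_{r_0}$. It is nontrivial because $\ell>0$.

Differentiating the formula for $1/a$ gives $|da/dr|\le C\omega$, so $a\in W^{1,k}$ for all $k<n$. Finally, let $r<r'$ and $K>2$. If $r'-r\ge(r')^K$, the infinite order vanishing of $a-1$ gives $|a(r')-a(r)|\le C_K(r'-r)$. Otherwise the derivative bound gives $|a(r')-a(r)|\le C(r')^{-2}(r'-r)\le C(r'-r)^{1-2/K}$. Hence $a\in C^\alpha$ for all $\alpha<1$.
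\end{proof}

\end{document}
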